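\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bH}{\mathbf H}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bA}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
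\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Validity of the Prandtl expansion with strong boundary layers for the full compressible magnetohydrodynamics equations in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the Prandtl expansion for the viscous, resistive, heat-conducting compressible magnetohydrodynamics equations in an arbitrary smooth bounded planar domain. The wall is no-slip and perfectly conducting, its temperature is prescribed, and all dissipation coefficients are of order $\e$. Density, velocity, temperature and magnetic field all have boundary layers of order one. For compatible Sobolev data whose magnetic field does not vanish on the wall, the solutions exist on a time interval independent of $\e$, and they differ from the sum of the ideal flow and the boundary layer by $O(\sqrt\e)$ in $L^\infty$. No analyticity, monotonicity or symmetry is assumed. The expansion remains valid as long as the ideal flow and the layer are smooth and the velocity in the layer stays below an explicit critical speed. The proof rests on a modified energy for the linearized system, which combines a compressible cross helicity with a weighted norm of the density gradient.
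\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary, not necessarily simply connected. We study the full compressible magnetohydrodynamics (MHD) equations
\begin{equation}\label{mhd}
\begin{cases}
D\rho+\rho\dv\bu=0,\\
\rho D\bu+\nabla q-\bH\cdot\nabla\bH=\e L\bu,\\
c_v\rho D\theta+p\dv\bu=\e k\Delta\theta+\e\Phi,\\
D\bH+\bH\dv\bu-\bH\cdot\nabla\bu=\e\kappa\Delta\bH,\qquad\dv\bH=0.
\end{cases}
\end{equation}
The unknown $U=(\rho,\bu,\theta,\bH)$ consists of the density, velocity, temperature and magnetic field. Here $D=\p_t+\bu\cdot\nabla$, the pressure is $p=\rho\theta$, the total pressure is $q=p+\frac12|\bH|^2$, and
\[
L=\mu\Delta+(\mu+\lambda)\nabla\dv,\qquad
\Phi=\tfrac\mu2|\nabla\bu+\nabla\bu^T|^2+\lambda(\dv\bu)^2+\kappa(\curl\bH)^2 .
\]
The constants satisfy $\mu,k,\kappa,c_v>0$ and $\mu+\lambda\ge0$. We put $\nu=2\mu+\lambda$ and $\gamma=1+1/c_v$. With $\bn$ the inward unit normal and $\theta_w>0$ a given function of time and position, the boundary conditions are
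\begin{equation}\label{bc}
\bu=0,\qquad\theta=\theta_w,\qquad\bH\cdot\bn=0,\qquad\curl\bH=0\qquad\text{on }\p\Omega .
\end{equation}
We can write $\bH=\nabla^\perp\psi=(\p_2\psi,-\p_1\psi)$. For all $\bu$ and $\psi$ one has
\begin{equation}\label{flux}
\nabla^\perp(D\psi)=D\bH+\bH\dv\bu-\bH\cdot\nabla\bu .
\end{equation}
So the equation and boundary conditions for $\bH$ amount to $D\psi=\e\kappa\Delta\psi$, with $\psi$ equal to a time-independent constant on each component of $\p\Omega$.

The ideal MHD problem is \eqref{mhd} with $\e=0$ and the boundary conditions $\bu\cdot\bn=\bH\cdot\bn=0$. Its solution $U^0$, the inner flow, does not satisfy \eqref{bc} in general, and Prandtl's theory predicts a layer of thickness $\delta:=\sqrt\e$.

To describe the layer, fix a smooth function $y$, positive in $\Omega$, such that $\{y\le2y_1\}$ is a collar of $\p\Omega$ in which $y$ is the distance to $\p\Omega$. Set $\bn=\nabla y$, $\bt=\nabla^\perp y$ and $\p_y=\bn\cdot\nabla$. In the collar, let $x$ be the arclength coordinate of the nearest boundary point, increasing along $\bt$, and write
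\[
\bu=u\bt+v\bn,\qquad\bH=h\bt+g\bn,\qquad\eta=y/\delta .
\]
A bar denotes the trace on $\p\Omega$. The layer $(\rho^p,u^p,v^p,\theta^p,\psi^p)(t,x,\eta)$ solves, with superscripts omitted,
\begin{equation}\label{pr}
\begin{cases}
D\log\rho+d=0,\\
\rho Du+q_x-\cB h=\mu u_{\eta\eta},\\
c_v\rho D\theta+pd=k\theta_{\eta\eta}+\mu u_\eta^2+\kappa h_\eta^2,\\
D\psi=\kappa\psi_{\eta\eta},\\
q_\eta=0 .
\end{cases}
\end{equation}
In these equations $(h,g)=(\psi_\eta,-\psi_x)$, $D=\p_t+u\p_x+v\p_\eta$, $\cB=h\p_x+g\p_\eta$, $d=u_x+v_\eta$ and $\rho\theta=p=q-\frac12h^2$. The boundary and matching conditions are
\begin{equation}\label{prbc}
(u,v,\psi,\theta)|_{\eta=0}=(0,0,0,\theta_w),\qquad
\lim_{\eta\to\infty}(q,u,\theta,h)=(\bar q^0,\bar u^0,\bar\theta^0,\bar h^0).
\end{equation}
They imply $h_\eta|_{\eta=0}=0$. Let $\chi_0(y)$ be a cut-off equal to $1$ for $y\le y_1$ and to $0$ for $y\ge2y_1$. The Prandtl ansatz asserts that the solution $U^\e$ of \eqref{mhd}--\eqref{bc} is close to $U^0+\chi_0U_b(t,x,y/\delta)$, where
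\[
U_b=\big(\rho^p-\bar\rho^0,\ (u^p-\bar u^0)\bt,\ \theta^p-\bar\theta^0,\ (h^p-\bar h^0)\bt\big).
\]

We recall what is known. For the incompressible Navier--Stokes equations, the ansatz holds for analytic data \cite{SC}, for vorticity supported away from the wall \cite{Mae}, and for Gevrey perturbations of concave shear layers \cite{GMM}. It can fail in Sobolev spaces \cite{Gr}. Liu, Xie and Yang discovered that a nondegenerate tangential magnetic field changes this. They proved Sobolev well-posedness of the incompressible MHD layer \cite{LXY1} and justified the ansatz in the half plane \cite{LXY2}. Li and Xie \cite{LX23} then treated incompressible fluids of variable density, where the density has a strong layer too. Their paper is our starting point.

Much less is known for time-dependent compressible flows. For the Navier--Stokes equations with the no-slip condition there are results for linearized systems \cite{XY,DJ}. The nonlinear expansion was justified by Wang, Wang and Zhang \cite{WWZ} for analytic data in the half plane, while Yang and Zhang \cite{YZ} proved linear instability of strong layers. Inviscid limits in finite regularity are known when no strong layer forms, as under Navier conditions \cite{Pa} or a transverse magnetic field \cite{CLX}. A conditional criterion of Kato type for compressible MHD is given in \cite{LTT}. The layer system \eqref{pr} was derived and solved locally in time by Huang, Liu and Yang \cite{HLY}; see \cite{LX22} for long time results. To our knowledge, it has remained open whether \eqref{pr} describes the limit of \eqref{mhd}--\eqref{bc}. We prove that it does.

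As in \cite{LXY2}, we call an initial datum $U_0$ \emph{compatible to order $j$} if, for every $\e$, the time derivatives of order at most $j$ at $t=0$, computed from \eqref{mhd}, satisfy the time-differentiated conditions \eqref{bc}.

\begin{theorem}\label{T1}
There is an integer $m$ with the following property. Let $U_0\in H^m(\Omega)$ and $\theta_w\in H^m((0,1)\times\p\Omega)$ be compatible to order $[m/3]$, with $\rho_0,\theta_0>0$ on $\overline\Omega$ and $\dv\bH_0=0$. Assume that
\[
\bH_0\ne0\quad\text{at every point of }\p\Omega .
\]
Then there are $T,\e_0,C>0$ such that the following holds. The inner flow with datum $U_0$ and the layer with $U_b|_{t=0}=0$ exist on $[0,T]$. For $0<\e\le\e_0$, the solution $U^\e$ of \eqref{mhd}--\eqref{bc} with datum $U_0$ exists on $[0,T]$, and
\begin{equation}\label{main}
\big\|U^\e-U^0-\chi_0(y)U_b(t,x,y/\sqrt\e)\big\|_{L^\infty((0,T)\times\Omega)}\le C\sqrt\e .
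\end{equation}
Moreover, the skin friction and the heat flux at the wall are those predicted by the layer:
\begin{equation}\label{wall}
\big\|\sqrt\e\,\p_y(u^\e,\theta^\e)|_{y=0}-\p_\eta(u^p,\theta^p)|_{\eta=0}\big\|_{L^\infty((0,T)\times\p\Omega)}\le C\sqrt\e .
\end{equation}
\end{theorem}

Theorem \ref{T1} follows from a result in which the time need not be short and the layer need not vanish initially. Define a critical speed $c_*=c_*(\rho,\theta,h)$ by
\begin{equation}\label{cstar}
\frac1{c_*}=\frac{\mu+\kappa\rho}{2\sqrt{\mu\kappa}\,|h|}+\frac{\Lambda_0+\sqrt\Gamma}{2\gamma\sqrt\theta},\qquad
\Lambda_0=\sqrt{\frac\nu k}+(\gamma-1)\sqrt{\frac k\mu},\qquad
\Gamma=8+\frac\nu k+\frac{2\nu h^2}{\kappa\rho^2\theta}.
\end{equation}

\begin{theorem}\label{T2}
There is an integer $m$ with the following property. Let $T>0$ be arbitrary. Let $U^0\in H^m((0,T)\times\Omega)$ be an inner flow, and let a solution of \eqref{pr}--\eqref{prbc} be given with $\langle\eta\rangle^mU_b\in H^m((0,T)\times\p\Omega\times\mathbb R_+)$. Assume that $\rho^0,\theta^0,\rho^p,\theta^p,|h^p|$ have positive lower bounds, and that
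\begin{equation}\label{sub}
\sup_{t,x,\eta}\frac{|u^p|}{c_*(\rho^p,\theta^p,h^p)}<1 .
\end{equation}
\begin{enumerate}
\item[(i)] For all small $\e$, the problem \eqref{mhd}--\eqref{bc} has a solution on $[0,T]$ satisfying \eqref{main} and \eqref{wall}.
\item[(ii)] If $U_b|_{t=0}=0$ and $U_0=U^0|_{t=0}$ is compatible to order $[m/3]$, then this is true of the solution with datum $U_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof gives the expansion to any order in $\sqrt\e$ if $m$ is large enough, and its stability under small forces (Theorem \ref{T3}). The layers of density, temperature and magnetic field need not be small. Compatibility holds, for example, if $\bH_0\cdot\bn=0$ on $\p\Omega$, if $\bu_0$, $\nabla\rho_0$, $\nabla\theta_0$, $\curl\bH_0$ vanish there to high order, and if $\theta_w-\bar\theta_0$ vanishes to high order at $t=0$.
\end{remark}

\begin{remark}
As $\theta\to\infty$ with $\rho$ and $h$ fixed, that is, as the sound speed becomes infinite, \eqref{sub} becomes $(u^p/h^p)^2<4\mu\kappa/(\mu+\kappa\rho^p)^2$. This is the condition under which the incompressible estimates of \cite{LX23} are carried out. We do not claim that $c_*$ is optimal. Our argument is two-dimensional; see \cite{ZW} for linear ill-posedness of MHD layers in three dimensions.
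\end{remark}

The proof has four main ingredients.

(a) Linearization at the layer produces coefficients of size $\e^{-1/2}$. Following the idea of \cite{LXY1,LXY2}, we use the perturbation of $\psi$ to cancel them. We do so through Alinhac's good unknown \cite{Al}, which removes the singular terms from all transport and tension terms at once.

(b) In \cite{LXY2,LX23} the transformed velocity is divergence free, and the pressure drops out of the energy identity. Here the velocity divergence enters three of the equations, and it differs from the divergence of the good unknown by a term of size $\e^{-1/2}$. We add to the energy a multiple $a=u/h$ of a compressible cross helicity. The normal derivative of $a$ then cancels the singular term exactly. For the ideal equations, this quadratic form is the secondary symmetrizer that Trakhinin \cite{Tr} used for current-vortex sheets.

(c) The new multiplier of the momentum equation contains the density. Viscosity therefore produces a term $\e\nabla\bw\cdot\nabla r$, where $\bw$ and $r$ are the perturbations of $\bu$ and $\log\rho$, and there is no diffusion of $r$ to absorb it. We recover $\sqrt\e\,\nabla r$ by a compensating functional of the type used in \cite{MN,SK}. The bad term carries the factor $a$, which vanishes on the wall by the no-slip condition. We can therefore use a weight that vanishes there, and no boundary term appears. Positivity of the combined form gives $c_*$.

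(d) The estimate from (a)--(c) is never differentiated. Higher derivatives are bounded at the scale $\e$, where the layer varies slowly and the method of Matsumura and Nishida \cite{MN} applies. The powers of $\e$ lost in this step are supplied by an approximate solution of high order.

Section 2 constructs the approximate solution, Section 3 estimates the error, and Section 4 proves the theorems. Two auxiliary estimates are proved in the appendices.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\e$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$ unless stated otherwise. We do not track the value of $m$. A function is \emph{regular} if it lies in a space-time Sobolev space $H^{m'}$, where $m'\to\infty$ as $m\to\infty$. It is \emph{flat} if its time derivatives up to such an order vanish at the initial time. The class $\cS$ consists of the functions $f(t,x,\eta)$ with $\langle\eta\rangle^{m'}f\in H^{m'}$. The index $m'$ is decreased only finitely many times.

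\section{Construction of the approximate solution}

We use $(q,\bu,\theta,\psi)$ as unknowns, so that $\bH=\nabla^\perp\psi$ and $\rho=(q-\frac12|\bH|^2)/\theta$. For a large integer $n$ we look for
\begin{equation}\label{ansatz}
(q,\bu,\theta,\psi)^a=\sum_{j=0}^n\delta^j(q,\bu,\theta,\psi)^j
+\chi_0\sum_{j=0}^n\delta^j(q_b^j,u_b^j\bt,\theta_b^j,0)
+\chi_0\sum_{j=0}^{n-1}\delta^{j+1}(0,v_b^j\bn,0,\psi_b^j).
\end{equation}
The inner terms $U^j=(q,\bu,\theta,\psi)^j$ are regular. The layer terms $Y_b^j=(q_b^j,u_b^j,\theta_b^j,v_b^j,\psi_b^j)$ belong to $\cS$ and are evaluated at $\eta=y/\delta$, and $q_b^0=0$. Each component of $\p\Omega$ has its own layer. When working near one of them we may assume $\bar\psi^0=0$ and, by the symmetry $\bH\to-\bH$, that $h>0$.

\subsection{Zeroth order inner flow}

\begin{proposition}\label{Pideal}
For $U_0$ as in Theorem \ref{T1}, the ideal MHD problem has a regular solution with datum $U_0$ on some interval $[0,T_1]$, with $\rho^0,\theta^0>0$.
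\end{proposition}

This is the local existence theorem of \cite{YM,Se95}; see also the general theory in \cite{Se96b}. The first two papers are written in three dimensions, but the dimension plays no role in the argument. The solution lies in an anisotropic space $H^s_*$, which embeds in $H^{[s/2]}$.

\subsection{Zeroth order boundary layer}

By \eqref{pr}--\eqref{prbc}, $q=\bar q^0(t,x)$. We eliminate $d$ from \eqref{pr} as follows. Keep the second equation. Differentiate the fourth in $\eta$ and subtract $h$ times the first. Subtract $p$ times the first from the third and divide by $\theta$. Since $-D\log\rho=D\theta/\theta+(hDh-Dq)/p$, the vector $\omega=(u,h,\theta)^T$ satisfies
\begin{equation}\label{closed}
A_0D\omega-J\cB\omega-M_0\omega_{\eta\eta}
=\Big(-q_x,\ \frac hpDq,\ \frac{\mu u_\eta^2+\kappa h_\eta^2+Dq}{\theta}\Big)^T,
\end{equation}
where $Dq=q_t+uq_x$, $M_0=\operatorname{diag}(\mu,\kappa,k/\theta)$, and
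\[
A_0=\begin{pmatrix}\rho&0&0\\0&1+h^2/p&h/\theta\\0&h/\theta&(c_v+1)\rho/\theta\end{pmatrix}>0,\qquad
J=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}.
\]
Conversely, as $h\neq0$, \eqref{closed} and the fourth equation of \eqref{pr} imply the first three. As in \cite{HLY}, take $z=\psi(t,x,\eta)$ as the normal variable. Then
\begin{equation}\label{zvar}
D=\p_t+u\p_x+\kappa hh_z\p_z,\qquad\cB=h\p_x,\qquad\p_\eta=h\p_z .
\end{equation}
The following lemma is proved in Appendix A.

\begin{lemma}\label{Llin}
On $[0,T]\times\p\Omega\times\mathbb R_+$ consider
\begin{equation}\label{linsys}
A_0\p_t\omega+A_1\p_x\omega-A_2\p_z^2\omega+C_1\p_z\omega+C_0\omega=F,
\end{equation}
with regular data for $(\omega_1,\p_z\omega_2,\omega_3)$ at $z=0$ and with $F\in\cS$. Suppose that each coefficient is a regular function of $(t,x)$ plus an element of $\cS$, that $A_0,A_1$ are symmetric, that $A_2$ is diagonal, and that $A_0,A_2$ are uniformly positive. Then there is a solution in $\cS$. It can be chosen flat if $F$ and the boundary data are flat.
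\end{lemma}

\begin{proposition}\label{Player}
Under the assumptions of Theorem \ref{T1}, the problem \eqref{pr}--\eqref{prbc} has a solution on some interval $[0,T_2]$ such that $U_b\in\cS$ is flat and $\rho^p,\theta^p,|h^p|$ have positive lower bounds.
\end{proposition}

This is a form of the theorem of \cite{HLY}. Appendix A includes a proof, since we need the decay and the flatness.

\subsection{Higher order inner flows}

For $j\ge1$, the term $U^j$ must solve the ideal equations for $(q,\bu,\theta,\psi)$, linearized at $U^0$, with a source determined by $U^0,\dots,U^{j-1}$. Let $F_\psi$ be the source in the equation for $\psi^j$. On $\p\Omega$ this equation reads
\begin{equation}\label{trace}
(\p_t+\bar u^0\p_x)\bar\psi^j+\bar h^0\bar v^j=\bar F_\psi .
\end{equation}
Since $\bar h^0\ne0$, a choice of $\bar\psi^j$ determines $\bar v^j$.

\begin{proposition}\label{Pinner}
For every regular source and every regular $c(t,x)$, the linearized ideal equations have a regular solution on $[0,T]$ with $\bar\psi^j=c$. It can be chosen with zero initial value if that value satisfies the compatibility conditions.
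\end{proposition}

\begin{proof}
In the perturbations $(r,\bw,\tau,\bb)$ of $(\log\rho,\bu,\log\theta,\bH)$, the system is symmetric hyperbolic, with energy density $pr^2+\rho|\bw|^2+c_vp\tau^2+|\bb|^2$. Its boundary form is $\pm2\pi\,\bw\cdot\bn$, where $\pi=p(r+\tau)+\bH\cdot\bb$. Thus the boundary matrix has constant rank two, and $\bw\cdot\bn=0$ is a maximal nonnegative boundary condition. Such a problem, with regular coefficients and regular compatible data, has a unique regular solution \cite{Gu,Se96a}.

We prescribe $\bw\cdot\bn$ by \eqref{trace} with $\bar\psi^j=c$, and lift this boundary value. If no initial value is prescribed, we first extend $U^0$, $c$ and the sources to a short interval of negative times. We do this by a reflection of finite order, which preserves the boundary conditions on $U^0$. We then cut off $c$ and the sources, so that they vanish near the new initial time. In either case the magnetic source is $\nabla^\perp F_\psi$ and the initial value is zero.

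Define $\psi^j$ by $(\p_t+\bu^0\cdot\nabla)\psi^j+\bw\cdot\nabla\psi^0=F_\psi$, with zero initial value. By the linearization of \eqref{flux}, $\bb-\nabla^\perp\psi^j$ solves a homogeneous transport system along $\bu^0$, so it vanishes. By \eqref{trace}, $\bar\psi^j-c$ is transported along $\p\Omega$, so it vanishes too.
\end{proof}

\subsection{Higher order boundary layers}

Write \eqref{pr} as $\cP(Y)=0$ with $Y=(q,u,\theta,v,\psi)$, and let $Y^0$ be the layer of Theorem \ref{T2}.

\begin{proposition}\label{Plinlayer}
Let $f=(f_1,\dots,f_5)\in\cS$, and prescribe regular values of $(u',\theta',v',\psi')$ at $\eta=0$. Then $\cP'(Y^0)Y'=f$ has a solution on $[0,T]$ such that
\begin{equation}\label{consts}
Y'-(0,0,0,c_1,c_2)\in\cS,\qquad(\p_t+\bar u^0\p_x)c_2+\bar h^0c_1=0,
\end{equation}
for some regular $c_1(t,x)$ and $c_2(t,x)$. It can be chosen flat if the data are flat.
\end{proposition}

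\begin{proof}
Take $q'=-\int_\eta^\infty f_5\,d\eta\in\cS$. After moving its contributions to the source, we may assume $q'=0$. Let $\zeta=\psi'/h$. For any expression $E$ in $Y$ and its derivatives, let $E'$ be its linearization at $Y^0$, and put $\dot E=E'-\zeta E_\eta$. The dot is a derivation, and $(\p_iE)^{\textstyle\cdot}=\p_i\dot E+(\p_i\zeta)E_\eta$. In particular $\dot\psi=0$, $\zeta_\eta=\dot h/h$, and
\begin{gather*}
(E_\eta)^{\textstyle\cdot}=\p_\eta\dot E+E_\eta\dot h/h,\\
(DE)^{\textstyle\cdot}=D\dot E+\dot uE_x+(D\zeta+\dot v)E_\eta,\qquad
(\cB E)^{\textstyle\cdot}=\cB\dot E+\dot hE_x+(\cB\zeta+\dot g)E_\eta .
\end{gather*}
The identity $\cB\psi=0$ and the fourth linearized equation become
\[
h(\cB\zeta+\dot g)=g\dot h,\qquad h(D\zeta+\dot v)=g\dot u+\kappa(h_\eta)^{\textstyle\cdot}+f_4 .
\]
As $Y^0$ solves \eqref{closed}, linearizing that system is the same as applying the dot to it. The formulas above eliminate $\zeta$, $\dot v$ and $\dot g$, and give
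\begin{equation}\label{dotsys}
A_0D\dot\omega-J\cB\dot\omega-M_0\p_\eta^2\dot\omega+C_1\p_\eta\dot\omega+C_0\dot\omega=F\in\cS .
\end{equation}
In $C_0$ and $C_1$, the growing functions $v$ and $g$ occur only multiplied by $\omega_\eta\in\cS$. The change of variable $z=\psi^p$ preserves $\cS$, and by \eqref{zvar} it turns \eqref{dotsys} into a system of the form \eqref{linsys}.

At $\eta=0$ the data determine $\zeta$, and hence $\dot u$ and $\dot\theta$. There the fourth equation reads
\[
\kappa(\p_\eta\dot h+\zeta h_{\eta\eta})=\p_t\psi'+hv'-f_4,
\]
which gives the value of $\p_\eta\dot h$. Solve \eqref{dotsys} with these data by Lemma \ref{Llin}. Recover $\zeta$ from $\zeta_\eta=\dot h/h$ and its boundary value. Put $\psi'=h\zeta$ and $\omega'=\dot\omega+\zeta\omega_\eta$, and define $v'$ by the fourth linearized equation,
\[
hv'=f_4+\kappa h'_\eta+gu'-D\psi' .
\]
Then $v'$ has the prescribed boundary value. The elimination that led to \eqref{closed} is reversible, so the other equations hold. Finally, $\psi'$ is a function of $(t,x)$ modulo $\cS$, and the last display gives \eqref{consts}.
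\end{proof}

\subsection{The approximate solution}

Write \eqref{mhd} as $\cN(U)=0$, where $\cN=(\cN_1,\dots,\cN_4)$ and
\begin{align*}
\cN_1&=D\log\rho+\dv\bu,\qquad\cN_2=\rho D\bu+\nabla q-\bH\cdot\nabla\bH-\e L\bu,\\
\cN_3&=c_v\rho D\log\theta+\rho\dv\bu-\e k\Delta\log\theta-\e\big(k|\nabla\log\theta|^2+\Phi/\theta\big),\\
\cN_4&=\nabla^\perp\cN_5,\qquad\cN_5=D\psi-\e\kappa\Delta\psi .
\end{align*}
Let $Z_0=\bt\cdot\nabla$. A family of functions indexed by $\e$ belongs to $\cC$ if it is bounded uniformly in $\e$, together with its derivatives up to a sufficiently high fixed order along $\p_t$, $Z_0$ and $(\delta+y)\nabla$. We call a family of regular functions $U$ on $[t_0,T]\times\Omega$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $\log\rho$, $\bu$, $\log\theta$, $\bH$, $\p_y(\bu\cdot\bn)$, $\p_y(\bH\cdot\bn)$ and $\p_yq$ belong to $\cC$.
\item[(A2)] $\bH=\nabla^\perp\psi$. On $\p\Omega$, $\bu=0$, $\Delta\psi=0$, and $\psi$ is locally constant and independent of $t$.
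\item[(A3)] There are $c_0>0$ and $0<y_0<y_1/2$, independent of $\e$, such that for $y\le2y_0$,
\[
|h|\ge c_0,\qquad|u|\,|\bH|/|h|\le(1-c_0)\,c_*(\rho,\theta,|\bH|).
\]
\end{enumerate}
We measure remainders in the norm $\|R\|_{H^2_\e}=\sum_{i+j\le2}\e^{i+j}\|\p_t^i\nabla^jR\|_{L^2((t_0,T)\times\Omega)}$.

\begin{proposition}\label{Papp}
Let $K\ge3$. Under the assumptions of Theorem \ref{T2}, with $m$ large in terms of $K$, there is an admissible family $U^a$ on $[0,T]$ with $\bar\theta^a=\theta_w$ and $\|\cN(U^a)\|_{H^2_\e}\lesssim\e^K$. The estimates \eqref{main} and \eqref{wall} hold with $U^a$ in place of $U^\e$. In case (ii), $U^a|_{t=0}=U_0$ and $\cN(U^a)$, $\cN_5(U^a)$ are flat.
\end{proposition}

\begin{proof}
\emph{Step 1: the profiles.} Write the equations in the coordinates $(x,\eta)$ and replace $(v,\psi)$ by $(\delta v,\delta\psi)$. Divide the equation for $\psi$ by $\delta$, and multiply the normal momentum equation by $\delta$. The resulting system $\cP_\delta(Y)=0$ is smooth in $\delta$ at $\delta=0$, and $\cP_0=\cP$. The curvature enters only the higher Taylor coefficients, with factors polynomial in $\eta$.

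Taylor expansion at $y=0$ turns $\sum\delta^jU^j$ into a series $\sum\delta^jP^j$. The $f$-component of $P^j$ is
\[
\sum_{i\le j}\frac{\eta^i}{i!}\overline{\p_y^if^{j-i}}\quad(f=q,u,\theta),\qquad
\sum_{i\le j+1}\frac{\eta^i}{i!}\overline{\p_y^if^{j+1-i}}\quad(f=v,\psi).
\]
If $U^0,\dots,U^{j+1}$ solve their equations, this series solves $\cP_\delta=0$ through order $j$. We require the same of $\sum\delta^j(P^j+Y_b^j)$. We also require that $P^0+Y_b^0=Y^0$, and that the last four components of $P^j+Y_b^j$ vanish at $\eta=0$ for $j\ge1$.

Suppose $U^0,\dots,U^j$ and $Y_b^0,\dots,Y_b^{j-1}$ are known. Choose a provisional $U^{j+1}$ by Proposition \ref{Pinner} with $c=0$. This defines $P^j$.

If $j=0$, put $Y'=Y^0-P^0$. The first three components of $Y'$, and $\p_\eta\psi'$, lie in $\cS$. Both $Y^0$ and $P^0$ solve \eqref{pr}. Subtracting their first equations gives $\p_\eta v'\in\cS$, and subtracting their fourth equations then gives \eqref{consts}.

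If $j\ge1$, subtract the equations of order $j$ for the two series. This gives $\cP'(Y^0)Y'=f$ for the new layer term $Y'$. Every term of $f$ has a factor in $\cS$ coming from an earlier layer term, and its other factors grow at most polynomially. So $f\in\cS$. We solve by Proposition \ref{Plinlayer}, with the boundary values of $-P^j$.

In both cases, add to $U^{j+1}$ a solution of the homogeneous linearized ideal equations whose flux function has trace $c_2$. By \eqref{trace} and \eqref{consts}, its normal velocity has trace $c_1$. So $P^j$ increases by $(0,0,0,c_1,c_2)$, and the earlier $P^i$ are unchanged. Setting $Y_b^j=Y'-(0,0,0,c_1,c_2)\in\cS$ completes the induction.

\emph{Step 2: the remainder.} Define $U^a$ by \eqref{ansatz}. The boundary conditions on $\bu$, $\theta$ and $\psi$ hold exactly. The inner sum alone has a residual $O(\delta^{n+1})$. The rest of the residual decays rapidly in $\eta$, and by Step 1 its expansion in $\delta$ vanishes below order $n-1$. The cut-off $\chi_0$ acts only where $\eta\ge y_1/\delta$, so its contribution is smaller than any fixed power of $\delta$ if $m$ is large. By Taylor's formula, $\cN_1,\cN_2,\cN_3,\cN_5$ are $O(\delta^{n-1})$, and so are their derivatives along $\p_t$, $Z_0$ and $\delta\nabla$.

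On $\p\Omega$ we have $\e\kappa\Delta\psi^a=-\cN_5$. Subtract $\frac12\chi_0y^2\overline{\Delta\psi^a}=O(\delta^{n-3})$ from $\psi^a$. Then (A2) holds, and $\|\cN(U^a)\|_{H^2_\e}\lesssim\e^K$ if $n$ is large.

The layers of $q$, $v$, $\psi$, and hence that of $g$, start at order $\delta$. This gives (A1). For $y\le2y_0$,
\[
(\rho,u,\theta,h,g)^a=(\rho^p,u^p,\theta^p,h^p,0)(t,x,y/\delta)+O(y_0+\delta),
\]
while $U^a=U^0+O(\delta)$ for $y\ge y_0$. So $\rho^a,\theta^a$ have positive lower bounds, and \eqref{sub} gives (A3), if $y_0$ and then $\e$ are small. The bounds \eqref{main} and \eqref{wall} for $U^a$ follow from \eqref{ansatz}. For the density one also uses $y\,U_b(t,x,y/\delta)=O(\delta)$.

\emph{Step 3: case (ii).} Here $\omega^p=(u^p,h^p,\theta^p)$ and its limit at $\eta=\infty$ both solve \eqref{closed}, with the same initial value. Hence $U_b$ is flat. We take $U^j|_{t=0}=0$ for $j\ge1$. The derivative $\p_t^i(q,\bu,\theta,\psi)^\e|_{t=0}$, computed from \eqref{mhd} and $U_0$, is a polynomial in $\e$ of degree at most $i$. Its coefficient of $\delta^j$ is $\p_t^iU^j|_{t=0}$, computed from the equations for $U^j$, because the two obey the same recursion.

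By compatibility, these derivatives of $\bu^j,\theta^j,\psi^j$ vanish on $\p\Omega$ for $j\ge1$. So each provisional inner problem is compatible, and the traces of its $\bu,\theta,\psi$ are flat. By induction, all layer terms and all corrections in Step 1 can be chosen flat. Thus $\p_t^iU^a|_{t=0}$ equals the value computed from \eqref{mhd} for $i\le n/2$. The residual and the correction of $\psi^a$ therefore vanish at $t=0$ to an order that tends to infinity with $n$. We choose $n$ large, and then $m$.
\end{proof}

\section{Estimates of the error functions}

In this section $U^a$ is any admissible family. We omit its superscript: $\rho,\bu,\theta,\bH,p,q,\psi$ and $D$ all refer to $U^a$. The error functions are
\[
V=(r,\bw,\tau,\bb)=\Big(\log\frac{\rho^\e}\rho,\ \bu^\e-\bu,\ \log\frac{\theta^\e}\theta,\ \bH^\e-\bH\Big),\qquad W=(\bw,\tau,\bb).
\]
With $\phi=\psi^\e-\psi$, they satisfy
\begin{equation}\label{ebc}
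\bb=\nabla^\perp\phi,\qquad\bw=0\ \text{ and }\ \tau=\phi=\Delta\phi=0\ \text{ on }\p\Omega .
\end{equation}

\begin{theorem}\label{T3}
Let $K\ge3$. Let $R=(R_1,R_2,R_3,\nabla^\perp R_5)$, where the $R_i$ are regular and flat at $t_0$, $\bar R_5=0$, and $\|R\|_{H^2_\e}\lesssim\e^K$. For small $\e$, the problem $\cN(U^\e)=\cN(U^a)+R$ with \eqref{ebc} and $V|_{t=t_0}=0$ has a regular solution on $[t_0,T]$, and
\[
\|V\|_{L^\infty}+\e\|\nabla W\|_{L^\infty}\lesssim\e^{K-3/2}.
\]
\end{theorem}

The main step is a uniform estimate for the linearized operator. Let $F=\cN'(U^a)V$, and put
\[
d=\dv\bw,\qquad\pi=p(r+\tau)+\bH\cdot\bb,\qquad\varpi=\frac y{\delta+y}.
\]
We write $f_1\equiv f_2$ if $\|f_1-f_2\|\lesssim\|V\|+\delta\|\nabla W\|+\|F\|$.

By (A1) and (A2), $|v|+|g|\lesssim y$ in the collar. Hence $D$ and $\bH\cdot\nabla$ map $\cC$ to bounded functions, and $\dv\bu$ is bounded. The linearization of $\e(k|\nabla\log\theta|^2+\Phi/\theta)$ is $O(\delta|\nabla W|+|\tau|)$. Therefore
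\begin{equation}\label{lin}
\begin{cases}
Dr+\bw\cdot\nabla\log\rho+d=F_1,\\
\rho(D\bw+\bw\cdot\nabla\bu)+\nabla\pi-(\bH\cdot\nabla\bb+\bb\cdot\nabla\bH)-\e L\bw\equiv0,\\
c_v\rho(D\tau+\bw\cdot\nabla\log\theta)+\rho d-\e k\Delta\tau\equiv0,\\
(D\bb+\bw\cdot\nabla\bH)+\bH d-(\bH\cdot\nabla\bw+\bb\cdot\nabla\bu)-\e\kappa\Delta\bb\equiv0 .
\end{cases}
\end{equation}
Moreover, $F_4=\nabla^\perp F_5$ with
\begin{equation}\label{linphi}
F_5=D\phi+\bw\cdot\nabla\psi-\e\kappa\Delta\phi .
\end{equation}
Both $\phi$ and $F_5$ vanish on $\p\Omega$, so Hardy's inequality gives $\|\phi/y\|\lesssim\|\bb\|$ and $\|F_5/y\|\lesssim\|F\|$. Define
\begin{gather*}
\cE=\|V\|+\e\|\varpi\nabla r\|,\qquad\cD=\delta\|\nabla W\|+\delta\|\varpi\nabla r\|,\qquad\cF=\|F\|+\e\|\nabla F_1\|,\\
\cR=\cE(\cE+\cD+\cF).
\end{gather*}

\begin{proposition}\label{Pkey}
Every regular $V$ satisfying \eqref{ebc} obeys
\[
\cE(t)^2+\int_{t_0}^t\cD^2\lesssim\cE(t_0)^2+\int_{t_0}^t\cF^2,\qquad t_0\le t\le T .
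\]
\end{proposition}

The proof occupies the next four subsections.

\subsection{A key transformation}

Let $0\le\chi(y)\le1$ be a cut-off equal to $1$ for $y\le y_0$ and to $0$ for $y\ge2y_0$. Set
\[
\zeta=\frac{\chi\phi}h,\qquad a=\frac{\chi u}h,\qquad\bA=a\bH,\qquad
\dot V=(\dot r,\dot\bw,\dot\tau,\dot\bb)=V-\zeta\,\p_y(\log\rho,\bu,\log\theta,\bH).
\]
The functions $a$, $\p_ta$ and $Z_0a$ lie in $\cC$ and vanish on $\p\Omega$, so they are $O(\min(1,y/\delta))$. Together with $|v|\lesssim y$, this gives
\begin{equation}\label{abound}
|a|+|Da|+|D\varpi|\lesssim\varpi,\qquad|\nabla a|+|\nabla\varpi|\lesssim\delta^{-1}.
\end{equation}

\begin{lemma}\label{Lgood}
We have $\|V\|\lesssim\|\dot V\|$, and
\begin{gather}
\|\dot V-V\|+\delta\|\nabla(\dot V-V)\|\lesssim\|V\|,\qquad\e\nabla^2\dot V\equiv\e\nabla^2V,\label{compare}\\
\|\dv(\dot\bw-a\dot\bb)-d\|\lesssim\|V\|.\label{divid}
\end{gather}
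If $f$ is a component of $(\log\rho,\bu,\log\theta,\bH)$ and $f'$ is the corresponding component of $V$, then
\begin{equation}\label{cancel}
Df'+\bw\cdot\nabla f\equiv D\dot f,\qquad\bH\cdot\nabla f'+\bb\cdot\nabla f\equiv\bH\cdot\nabla\dot f .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in\cC$ we have $|\nabla^jf|\lesssim(\delta+y)^{-j}$. By Hardy's inequality,
\[
\|\zeta/y\|+\|\nabla\zeta\|\lesssim\|\bb\|,\qquad\delta\|\nabla^2\zeta\|\lesssim\|\bb\|+\delta\|\nabla\bb\| .
\]
The Leibniz rule now gives \eqref{compare}.

Next, $\dot\bb\cdot\bt=\phi_y-(\chi h_y/h)\phi$. The function $\hat h=\exp\int_0^y\chi h_y/h\,dy$ equals $h/\bar h$ for $y\le y_0$, and $h_y$ is bounded for $y\ge y_0$. So $\hat h$ is bounded above and below. Since $\phi=\hat h\int_0^y(\dot\bb\cdot\bt)/\hat h\,dy$ in the collar, we obtain $\|\zeta/y\|\lesssim\|\dot\bb\|$. Hence $\|V\|\lesssim\|\dot V\|$.

For \eqref{divid}, write
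\[
\dot\bw-a\dot\bb=\bw-\nabla^\perp(a\phi)+\phi\mathbf E,\qquad\mathbf E=\nabla^\perp a-\frac\chi h(\p_y\bu-a\p_y\bH).
\]
The normal component $\mathbf E\cdot\bn=-Z_0a-(\chi/h)(v_y-ag_y)$ is in $\cC$ by (A1). The tangential component is
\[
\mathbf E\cdot\bt=a_y-\frac\chi h(u_y-ah_y),
\]
which vanishes identically for $y\le y_0$ by the choice of $a$. So $\mathbf E\in\cC$, and $\|\dv(\phi\mathbf E)\|\lesssim\|\bb\|$.

Finally, we have $\nabla\psi=h\bn-g\bt$ and $\bH\cdot\nabla\phi=-\bb\cdot\nabla\psi$. With \eqref{linphi}, these give
\begin{align*}
D\zeta+\bw\cdot\bn&=\frac\chi h\big(g\,\bw\cdot\bt+\e\kappa\Delta\phi+F_5\big)+\phi D\frac\chi h+(1-\chi)\bw\cdot\bn,\\
\bH\cdot\nabla\zeta+\bb\cdot\bn&=\frac\chi h\,g\,\bb\cdot\bt+\phi\,\bH\cdot\nabla\frac\chi h+(1-\chi)\bb\cdot\bn .
\end{align*}
Both right sides are $\equiv0$ after division by $\delta+y$. In the collar,
\[
Df'+\bw\cdot\nabla f=D\dot f+(D\zeta+\bw\cdot\bn)f_y+\zeta Df_y+(\bw\cdot\bt)Z_0f,
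\]
and $|f_y|+|Df_y|\lesssim(\delta+y)^{-1}$. Outside the collar $\dot f=f'$ and $\nabla f$ is bounded. This proves the first relation in \eqref{cancel}. The second follows by replacing $(D,\bw)$ with $(\bH\cdot\nabla,\bb)$.
\end{proof}

\subsection{The equations of the new error functions and their energy}

Put $\dot s=\dot r+\dot\tau$ and $\dot\pi=p\dot s+\bH\cdot\dot\bb=\pi-\zeta q_y$. As $q_y\in\cC$, we have $\nabla\pi\equiv\nabla\dot\pi$. By Lemma \ref{Lgood}, the system \eqref{lin} becomes
\begin{equation}\label{good}
\begin{cases}
D\dot r+d\equiv0,\\
\rho D\dot\bw+\nabla\dot\pi-\bH\cdot\nabla\dot\bb-\e L\dot\bw\equiv0,\\
c_v\rho D\dot\tau+\rho d-\e k\Delta\dot\tau\equiv0,\\
D\dot\bb+\bH d-\bH\cdot\nabla\dot\bw-\e\kappa\Delta\dot\bb\equiv0 .
\end{cases}
\end{equation}
Note that $d$ is still the divergence of $\bw$, and not of $\dot\bw$.

For matrices let $\langle A,B\rangle_*=\mu A:B+(\mu+\lambda)\tr A\tr B$, with norm $|\cdot|_*$, and let $(\nabla\bw)_{ij}=\p_jw_i$. Define
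\begin{align*}
e_1&=\tfrac12\big(p\dot r^2+\rho|\dot\bw|^2+c_vp\dot\tau^2+|\dot\bb|^2\big)-a\rho\,\dot\bw\cdot\dot\bb+\frac\rho\gamma\dot s\,\bA\cdot\dot\bw,\\
\Pi_1&=|\nabla\bw|_*^2+\kappa|\nabla\bb|^2+k\theta|\nabla\tau|^2-a(\mu+\kappa\rho)\nabla\bw:\nabla\bb\\
&\qquad+\frac1\gamma\big\langle\nabla\bw,\bA\otimes\nabla(r+\tau)\big\rangle_*+\frac k{\gamma c_v}\nabla\bw:(\bA\otimes\nabla\tau).
\end{align*}

\begin{lemma}\label{Le1}
$\displaystyle\frac d{dt}\int_\Omega e_1+\e\int_\Omega\Pi_1=O(\cR)$.
\end{lemma}

\begin{proof}
Multiply the four equations of \eqref{good} by
\begin{equation}\label{mult}
p\dot r+\frac\rho\gamma\bA\cdot\dot\bw,\qquad
\dot\bw-a\dot\bb+\frac{\dot s}\gamma\bA,\qquad
\theta\dot\tau+\frac{\bA\cdot\dot\bw}{\gamma c_v},\qquad
\dot\bb-a\rho\dot\bw,
\end{equation}
respectively, add, and integrate. The errors in \eqref{good} contribute $O(\cR)$. We sort the other terms into four groups.

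\emph{Transport.} The terms containing $D$ add up to $De_1+O(|\dot V|^2)$. Their integral is $\frac d{dt}\int e_1+O(\|V\|^2)$.

\emph{Divergence and pressure.} As $\frac1\gamma+\frac1{\gamma c_v}=1$, the terms containing $d$ add up to
\[
d\Big[p\dot r+p\dot\tau+\bH\cdot\dot\bb+\Big(\frac1\gamma+\frac1{\gamma c_v}-1\Big)\rho\bA\cdot\dot\bw\Big]=d\,\dot\pi .
\]
The field $\dot\bw-a\dot\bb$ vanishes on $\p\Omega$. So \eqref{divid} gives
\[
\int_\Omega d\,\dot\pi+\nabla\dot\pi\cdot(\dot\bw-a\dot\bb)=\int_\Omega\dot\pi\big(d-\dv(\dot\bw-a\dot\bb)\big)=O(\|V\|^2).
\]

\emph{Tension.} The remaining first order terms are
\begin{multline*}
\frac{a\dot s}\gamma\bH\cdot\big(\nabla\dot\pi-\bH\cdot\nabla\dot\bb\big)
-(\bH\cdot\nabla\dot\bb)\cdot(\dot\bw-a\dot\bb)-(\bH\cdot\nabla\dot\bw)\cdot(\dot\bb-a\rho\dot\bw)\\
=\bH\cdot\nabla\Big(\frac{ap}{2\gamma}\dot s^2-\dot\bw\cdot\dot\bb+\frac a2|\dot\bb|^2+\frac{a\rho}2|\dot\bw|^2\Big)+O(|\dot V|^2).
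\end{multline*}
Their integral is $O(\|V\|^2)$, since $\bH$ is divergence free and tangent to $\p\Omega$.

\emph{Dissipation.} Integrate the second order terms by parts. The second and third multipliers vanish on $\p\Omega$, and the fourth equals $\bb=\phi_y\bt$ there. On $\p\Omega$ the conditions $\phi=\Delta\phi=0$ give $|\phi_{yy}|\lesssim|\phi_y|$, and therefore
\[
|\p_y\dot\bb\cdot\bt|=|\phi_{yy}-\zeta_yh_y|\lesssim\delta^{-1}|\bb| .
\]
The boundary term is thus at most $C\delta\int_{\p\Omega}|\bb|^2\lesssim\delta\|\bb\|\|\bb\|_{H^1}\lesssim\cR$.

A derivative falling on a coefficient in \eqref{mult} costs $\delta^{-1}$, and gives a term $O(\delta\|\nabla\dot W\|\|\dot V\|)=O(\cR)$. What remains is $\e$ times a quadratic form in $\nabla\dot V$, in which $\nabla\dot r$ always has the factor $\bA=O(\varpi)$. By \eqref{compare} we may remove the dots at the cost of $O(\cR)$. Since $\dv\bb=0$, the result is $\e\int\Pi_1$.
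\end{proof}

\subsection{First order derivatives of the density}

The form $\Pi_1$ contains $\nabla r$ only linearly, so it is indefinite wherever $a\neq0$. To correct this, let $\Gamma$ be as in \eqref{cstar} with $|\bH|$ in place of $h$. For a small constant $\sigma>0$, to be fixed independently of $\e$, put
\[
M=\frac{|\bA|}{\gamma\sqrt\theta},\qquad
\alpha=\frac{M^2}{\sqrt\Gamma\sqrt{M^2+\sigma^2}}+\sigma\varpi^2,\qquad\beta=\frac{\nu\alpha}\rho .
\]
Then
\begin{equation}\label{alpha}
\alpha\le M/\sqrt\Gamma+\sigma,\qquad M^2/\alpha\le\sqrt\Gamma\,(M+\sigma).
\end{equation}
The weight $\beta$ is a combination of $a^2$ and $\varpi^2$ with coefficients in $\cC$. By \eqref{abound}, with constants depending on $\sigma$,
\begin{equation}\label{beta}
\varpi^2\lesssim\beta\lesssim\varpi^2,\qquad|D\beta|\lesssim\varpi^2,\qquad|\nabla\beta|\lesssim\varpi/\delta .
\end{equation}
Let $\mathbf J$ have components $\sum_jH_j(\p_ib_j-\p_jb_i)$, so that $|\mathbf J|=|\bH||\curl\bb|\le\sqrt2|\bH||\nabla\bb|$. Define
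\[
e_2=\beta\Big(\e\rho\,\dot\bw\cdot\nabla r+\frac{\e^2\nu}2|\nabla r|^2\Big),\qquad
\Pi_2=\beta\nabla r\cdot\big(p\nabla(r+\tau)+\mathbf J\big)-\beta\rho d^2 .
\]

\begin{lemma}\label{Le2}
$\displaystyle\frac d{dt}\int_\Omega e_2+\e\int_\Omega\Pi_2=O(\cR)$.
\end{lemma}

\begin{proof}
The gradient of the first equation of \eqref{lin} gives
\[
\e D\nabla r=-\e\nabla d+E_1,\qquad E_1=\e\nabla F_1-\e\nabla(\bw\cdot\nabla\log\rho)-\e(\nabla\bu)^T\nabla r,
\]
and $\|\varpi E_1\|\lesssim\cE+\cD+\cF$. The second equation of \eqref{good}, together with \eqref{compare}, gives
\[
\rho D\dot\bw=-p\nabla(r+\tau)-\mathbf J+\e L\bw+E_2,\qquad\|E_2\|\lesssim\delta^{-1}\|V\|+\cD+\cF .
\]
By \eqref{beta},
\[
\frac d{dt}\int e_2=\int\beta\big[\e\rho D\dot\bw\cdot\nabla r+(\rho\dot\bw+\e\nu\nabla r)\cdot\e D\nabla r\big]+O(\cE^2).
\]
The contributions of $E_1$ and $E_2$ are bounded by $C\cE\|\varpi E_1\|+C\e\|\varpi\nabla r\|\|E_2\|\lesssim\cR$. The other terms are
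\[
-\e\int\beta\nabla r\cdot\big(p\nabla(r+\tau)+\mathbf J\big)+\e^2\int\beta\nabla r\cdot(L\bw-\nu\nabla d)-\e\int\beta\rho\,\dot\bw\cdot\nabla d .
\]
We have $L\bw-\nu\nabla d=-\mu\nabla^\perp\curl\bw$, and $\beta$ vanishes on $\p\Omega$. So the second term equals
\[
\mu\e^2\int\curl\bw\;\nabla^\perp\beta\cdot\nabla r=O\big(\delta\|\nabla\bw\|\cdot\e\|\varpi\nabla r\|\big)=O(\cR).
\]
By \eqref{compare}, the third term is $\e\int d\,\dv(\beta\rho\dot\bw)=\e\int\beta\rho d^2+O(\delta\|d\|\|V\|)$.
\end{proof}

\subsection{Positivity below the critical speed}

\begin{lemma}\label{Lpos}
If $\sigma$ is small enough, then $\cD^2\lesssim\e\int(\Pi_1+\Pi_2)$ and $\cE^2\lesssim\int(e_1+e_2)\lesssim\cE^2$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Lambda_0+\sqrt\Gamma$ and $\ell=|a|(\mu+\kappa\rho)/\sqrt{\mu\kappa}$. By (A3) and \eqref{cstar}, everywhere in $\Omega$,
\begin{equation}\label{small}
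\tfrac12\ell+\tfrac12M\Lambda\le1-c_0 .
\end{equation}

\emph{The dissipation.} Let
\[
X_1=|\nabla\bw|_*,\quad X_2=\sqrt\kappa\,|\nabla\bb|,\quad X_3=\sqrt{k\theta}\,|\nabla\tau|,\quad X_4=\sqrt{\beta p}\,|\nabla r|,\quad\Sigma=X_1^2+X_2^2+X_3^2 .
\]
We have $\mu|\nabla\bw|^2\le X_1^2$, $\nu d^2\le2X_1^2$ and $|\bA\otimes\xi|_*\le\sqrt\nu\,|\bA||\xi|$. The Cauchy--Schwarz inequality gives
\[
\Pi_1+\Pi_2\ge\Sigma+X_4^2-\ell X_1X_2-M\Lambda_0X_1X_3-2\alpha X_1^2-X_4\Xi,
\]
where
\[
\Xi=\frac M{\sqrt\alpha}X_1+\Big(\frac{2\alpha\nu|\bH|^2}{\kappa\rho^2\theta}\Big)^{1/2}X_2+\Big(\frac{\alpha\nu}k\Big)^{1/2}X_3 .
\]
By the definition of $\Gamma$ and by \eqref{alpha},
\[
\tfrac14\Xi^2+2\alpha X_1^2\le\tfrac14\Big(\frac{M^2}\alpha+\alpha\Gamma\Big)\Sigma\le\tfrac12\big(M\sqrt\Gamma+\sigma\Gamma\big)\Sigma .
\]
Completing the square in $X_4$ and using \eqref{small}, we obtain
\[
\Pi_1+\Pi_2\ge\big(c_0-\tfrac12\sigma\Gamma\big)\Sigma+\big(X_4-\tfrac12\Xi\big)^2 .
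\]
Fix $\sigma$ with $\sigma\sup\Gamma\le c_0$. Since $\Xi^2\lesssim\Sigma$, the right side controls $\Sigma+X_4^2$. This is the first claim.

\emph{The energy.} Let $\xi_1=\sqrt\rho\,|\dot\bw|$, $\xi_2=|\dot\bb|$ and $\xi_3=(p\dot r^2+c_vp\dot\tau^2)^{1/2}$. Then $p\dot s^2\le\gamma\xi_3^2$, and
\[
e_1+e_2\ge\tfrac12\big((1-\alpha)\xi_1^2+\xi_2^2+\xi_3^2\big)-\sqrt\rho\,|a|\,\xi_1\xi_2-\sqrt\gamma\,M\xi_1\xi_3+\frac\beta{2\nu}|\rho\dot\bw+\e\nu\nabla r|^2 .
\]
The form in $\xi$ is uniformly positive if $\rho a^2+\gamma M^2+\alpha$ stays below a constant smaller than $1$.

First, $\rho a^2\le(\ell/2)^2\le\ell/2$. Next, $\nu\ge\mu$ gives $\Lambda_0^2\ge4(\gamma-1)$, and $\Gamma\ge8$. Hence
\[
\Lambda^2\ge4\gamma+4+2\Lambda_0\sqrt\Gamma\ge4\gamma+2\Lambda/\sqrt\Gamma .
\]
Since $M\le2/\Lambda$ by \eqref{small}, it follows that
\[
\gamma M^2+M/\sqrt\Gamma\le M\big(2\gamma/\Lambda+1/\sqrt\Gamma\big)\le\tfrac12M\Lambda .
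\]
Therefore $\rho a^2+\gamma M^2+\alpha\le1-c_0+\sigma\le1-\frac78c_0$. The second claim follows from Lemma \ref{Lgood} and \eqref{beta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkey}]
Add Lemmas \ref{Le1} and \ref{Le2}. By Lemma \ref{Lpos} and Young's inequality, $E=\int(e_1+e_2)$ satisfies $E'+c\cD^2\le C(E+\cF^2)$ for some $c>0$. Gronwall's inequality concludes the proof.
\end{proof}

\subsection{Higher order derivatives and the nonlinear problem}

We now divide time and space by $\e$ and multiply the equations by $\e$. The domain becomes $\Omega_\e=\e^{-1}\Omega$, and $\e$ disappears from $\cN$. By (A1), every derivative of $U^a$ of positive order is now $O(\delta)$. We extend $V$ by zero to the past. In this subsection and in Appendix B, $\|\cdot\|_j$ is the norm of $H^j((-\infty,S)\times\Omega_\e)$, where $S\le T/\e$. Set
\[
N(S)=\|V\|_2+\|\nabla^2W\|_1+\sup_{t\le S}\|r\|_{H^2(\Omega_\e)} .
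\]
Sobolev and interpolation constants on these domains are uniform in $\e$ and $S$. Space-time has dimension three, and $L^2_tH^3\cap H^1_tH^2\subset L^\infty_tH^{5/2}$. Hence
\begin{equation}\label{emb}
\|V\|_{L^\infty}+\|V\|_{W^{1,4}}+\|\nabla W\|_{L^\infty}\lesssim N,\qquad
\|V\|_1+\|\nabla W\|_1\le\iota N+C_\iota\|V\|_0\quad(\iota>0).
\end{equation}

\begin{lemma}\label{Lhigh}
Let $V$ be regular and flat, and satisfy \eqref{ebc}. With $\bc=\bu+\bw$, suppose that
\begin{equation}\label{princ}
\begin{aligned}
\p_tr+\bc\cdot\nabla r+\dv\bw&=f,&\qquad\rho\p_t\bw-L\bw+p\nabla r&=G_2,\\
c_v\rho\p_t\tau-k\Delta\tau&=G_3,&\p_t\bb-\kappa\Delta\bb&=G_4 .
\end{aligned}
\end{equation}
If $\delta+N$ is small enough, then $N\lesssim\|V\|_0+\|f\|_2+\|G\|_1$.
\end{lemma}

The proof is given in Appendix B.

\begin{proof}[Proof of Theorem \ref{T3}]
We use the classical local theory for fixed $\e$ \cite{Va,MN,FY}. For regular compatible data and forces there is a unique local regular solution, and it continues as long as $(\log\rho,\bu,\log\theta,\bH)$ stays bounded in $H^2$. The magnetic field only adds a heat equation for $\psi$ with Dirichlet conditions. Compatibility holds here because $U^a$ solves the problem with $R=0$, and $R$ is flat. For the same reason $V$ is flat. The condition $\Delta\phi=0$ on $\p\Omega$ follows from the equation for $\phi$ and $\bar R_5=0$.

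The function $N$ is continuous and starts from $0$. It suffices to improve the bound $N\le\e^{5/4}$ on any interval where it holds.

The rescaled force $\tilde R$ satisfies $\|\tilde R\|_2\lesssim\e\cdot\e^{-3/2}\e^K=\e^{K-1/2}$. Write the equations as
\[
\cN'(U^a)V=\tilde R-\mathcal Q .
\]
The second order terms of $\cN$ are linear in $V$. So $\mathcal Q$ is a sum of products of the types $V\cdot V$, $V\cdot(\p_t,\nabla)V$ and $\nabla W\cdot\nabla W$, with coefficients that are smooth functions of $V$, $U^a$ and the first derivatives of $U^a$. By \eqref{emb}, $\|\mathcal Q\|_1\lesssim N^2$.

In the original variables the source in Proposition \ref{Pkey} is $F=\e^{-1}(\tilde R-\mathcal Q)$. Integrating that estimate in time and rescaling, we get
\[
\|V\|_0\lesssim\e^{-1}\|\tilde R-\mathcal Q\|_1\lesssim\e^{K-3/2}+\e^{-1}N^2 .
\]

On the other hand, \eqref{princ} holds with $f=\tilde R_1-\bw\cdot\nabla\log\rho$. The source $G$ consists of components of $\tilde R-\mathcal Q$ and of terms linear in $V$ and $\nabla W$. Thus
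\[
\|f\|_2+\|G\|_1\lesssim\e^{K-1/2}+\delta N+N^2+\|V\|_1+\|\nabla W\|_1 .
\]
Lemma \ref{Lhigh} and \eqref{emb} give $N\lesssim\e^{K-3/2}+\e^{-1}N^2$. Since $\e^{-1}N\le\e^{1/4}$, we conclude that $N\le C\e^{K-3/2}\le\frac12\e^{5/4}$ for small $\e$. So the solution exists up to time $T$, and \eqref{emb} gives the stated bound.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $U^a$ from Proposition \ref{Papp} with $K=3$. By (A2), $\cN_5(U^a)$ vanishes on $\p\Omega$.

In case (ii), apply Theorem \ref{T3} with $t_0=0$ and $R_i=-\cN_i(U^a)$. This gives the solution of \eqref{mhd}--\eqref{bc} with datum $U_0$ on $[0,T]$.

In case (i), extend $(q,\bu,\theta,\psi)^a$ to $t<0$ by a reflection of finite order in $t$. This linear operation commutes with spatial derivatives and traces, and it preserves functions independent of $t$. Since $\p_tU^a$ is uniformly bounded, the extension is admissible on $[t_0,T]$, with a smaller $c_0$, for some $t_0<0$ independent of $\e$. Extend $-\cN_i(U^a)$, $i=1,2,3,5$, by the same reflection, and multiply by a cut-off in time that vanishes near $t_0$ and equals $1$ on $[0,T]$. The resulting $R_i$ satisfy the assumptions of Theorem \ref{T3}. The corresponding $U^\e$ solves \eqref{mhd}--\eqref{bc} on $[0,T]$.

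In both cases $\|V\|_{L^\infty}\lesssim\e^{3/2}$ and $\sqrt\e\,\|\nabla W\|_{L^\infty}\lesssim\e$. So \eqref{main} and \eqref{wall} pass from $U^a$ to $U^\e$. A larger $K$ gives the expansion \eqref{ansatz} with error $O(\e^{K-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Propositions \ref{Pideal} and \ref{Player} provide an inner flow and a layer. They have the regularity required in Theorem \ref{T2} if $m$ is large enough. At $t=0$ we have $u^p=\bar u_0=0$, and $\p_tu^p$ is bounded. So \eqref{sub} holds on some interval $[0,T]$, and Theorem \ref{T2}(ii) applies.
\end{proof}

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{Llin}]
Subtract a lifting of the boundary data. If the data are not flat, extend the coefficients and the source to a short interval of negative times, and cut off the source there. So we may assume that the boundary data vanish and that $F$ is flat. Fix a weight $l\ge0$, and for $s\ge6$ put
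\[
|\omega|_s^2=\sum_{2|\alpha|+j\le2s}\|\langle z\rangle^l\p_{t,x}^\alpha\p_z^j\omega\|_{L^2_{x,z}}^2 .
\]
We claim that flat solutions satisfy
\begin{equation}\label{A1}
\sup_{[0,T]}|\omega|_s+\Big(\int_0^T|\p_z\omega|_s^2\,dt\Big)^{1/2}\le C\int_0^T|F|_s\,dt.\tag{A.1}
\end{equation}
The constant depends on the $\cS$-parts of the coefficients only through their norms $\sup_t|\cdot|_s$ and the lower bounds of $A_0,A_2$. It stays bounded as $T$ decreases.

In products we put the factor with fewer derivatives in $L^\infty$, using the embedding $H^1_xH^1_z\subset L^\infty$. Solve \eqref{linsys} for $\p_z^2\omega$, use induction on $j$, and interpolate the first $z$-derivative. This gives
\begin{align*}
|\omega|_s&\lesssim\sum_{|\alpha|\le s}\|\langle z\rangle^l\p_{t,x}^\alpha\omega\|_{L^2}+|F|_{s-1},\\
|\p_z\omega|_s&\lesssim\sum_{|\alpha|\le s}\|\langle z\rangle^l\p_{t,x}^\alpha\p_z\omega\|_{L^2}+|\omega|_s+|\p_zF|_{s-1}.
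\end{align*}
By flatness, $\sup_t|F|_{s-1}\lesssim\int|F|_s$. By interpolation, $\int|\p_zF|_{s-1}^2\lesssim\int|F|_{s-1}|F|_s\lesssim(\int|F|_s)^2$.

Now apply $\p_{t,x}^\alpha$, $|\alpha|\le s$, to \eqref{linsys}, and multiply by $\langle z\rangle^{2l}\p_{t,x}^\alpha\omega$. No boundary term arises, because $A_2$ is diagonal. The commutators, including $[\p_{t,x}^\alpha,A_2]\p_z^2\omega$, are bounded by $C|\omega|_s$ in the weighted $L^2$ norm. The terms linear in $\p_z\p_{t,x}^\alpha\omega$ are absorbed by the dissipation. Gronwall's inequality gives \eqref{A1}.

For existence, replace $\p_z^2$ by $\p_z^2+\iota\p_x^2$ with $\iota>0$. The system is then parabolic. The estimates are uniform in $\iota$, since $\|\p_z^2f\|_{L^2}+\iota\|\p_x^2f\|_{L^2}\lesssim\|(\p_z^2+\iota\p_x^2)f\|_{L^2}$ under Dirichlet or Neumann conditions, and likewise for higher derivatives and with weights. Let $\iota\to0$.
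\end{proof}

\begin{proof}[Proof of Proposition \ref{Player}]
By \eqref{zvar}, the system \eqref{closed} reads
\[
A_0\p_t\omega+(uA_0-hJ)\p_x\omega-h^2M_0\p_z^2\omega=f(t,x,\omega,\p_z\omega),
\]
where $f$ is a polynomial of degree two in $\p_z\omega$. Restricting the ideal equations to $\p\Omega$ shows that $\bar\omega=(\bar u^0,\bar h^0,\bar\theta^0)$ is a solution independent of $z$. Write
\[
\omega=\bar\omega+e^{-z}(-\bar u^0,0,\theta_w-\bar\theta^0)+\tilde\omega .
\]
The middle term is flat by compatibility. Then $\tilde\omega$ has homogeneous boundary conditions and solves a system \eqref{linsys} with $C_0=C_1=0$, whose coefficients depend on $\tilde\omega$ and whose source depends on $(\tilde\omega,\p_z\tilde\omega)$. If $\tilde\omega$ is flat and $|\tilde\omega|_s\le1$, then $F$ is flat and $|F|_s\lesssim1+|\p_z\tilde\omega|_s$. Also $h,\theta,p$ stay close to their initial values for a short time.

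By \eqref{A1}, Picard iteration maps the unit ball of the norm on the left of \eqref{A1} into a ball of radius $C\sqrt T$. For small $T$ it is a contraction in $L^\infty_tL^2\cap L^2_tL^2_xH^1_z$, by the basic energy estimate. This gives a solution, with $s$ and $l$ as large as we wish if $m$ is large.

Define $\psi^p$ by $\eta=\int_0^{\psi^p}dz/h$, and $v^p$ by the fourth equation of \eqref{pr}. Then $v^p=0$ at $\eta=0$, and \eqref{zvar} holds. Hence \eqref{closed} holds, and so does \eqref{pr}.
\end{proof}

\section*{Appendix B}

\begin{proof}[Proof of Lemma \ref{Lhigh}]
We follow the scheme of \cite{MN}. Besides $Z_0$ and $\p_y$, we use the fields $Z_1=y\p_1$ and $Z_2=y\p_2$. Their coefficients $y,\bn,\bt$ remain functions of the original variable, so their derivatives are $O(\e)$. The $Z_i$ are tangent to the boundary, and together with $\p_y$ they span all directions uniformly. Put $\iota=\delta+N$ and $D_\bc=\p_t+\bc\cdot\nabla$. The field $\bc$ is bounded and vanishes on the boundary. Its gradient and the first derivatives of $\rho$ and $p$ are $O(\iota)$.

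\emph{Step 1: a linear estimate.} Keep $\bc$ fixed. Let $(r,\bw)$ be any flat solution of the first two equations of \eqref{princ}, with $\bw=0$ on the boundary. We claim that
\begin{equation}\label{B1}
\sup_t\|r\|_{H^1}+\|r\|_1+\|\p_t\bw\|_0+\|\nabla^2\bw\|_0\lesssim\Theta:=\|(r,\bw,\nabla\bw,f,\nabla f,G_2)\|_0 .\tag{B.1}
\end{equation}
Let $X=\|\nabla r\|_0+\|\nabla^2\bw\|_0$ and $I=\Theta^2+\Theta X+\iota X^2$. The first equation gives $\|\p_tr\|_0\lesssim\Theta+X$, and so $\sup_t\|r\|_{L^2}^2\lesssim I$.

Multiply the second equation by $\p_t\bw$. Integration by parts in space and time gives
\[
-\iint p\nabla r\cdot\p_t\bw=\iint r\nabla p\cdot\p_t\bw+\int prd\,\Big|_{t=S}-\iint\p_t(pr)\,d .
\]
The term at $t=S$ is controlled by $I$ and by the term $\frac12\int|\nabla\bw|_*^2$ on the left side. Hence $\|\p_t\bw\|_0^2\lesssim I$.

For $Z=Z_i$, multiply the second equation by $Z^*Z\bw$, where $Z^*$ is the formal adjoint. This function vanishes on the boundary. Up to $O(I)$, the viscous term gives $\iint|\nabla Z\bw|_*^2$ and the pressure term gives $-\iint p\,Zr\,Zd$. Since
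\[
Zd=Zf-D_\bc Zr+O(\iota|\nabla r|),
\]
the latter equals $\frac12\int p|Zr|^2\big|_{t=S}+O(I)$. As $S$ may be replaced by any earlier time,
\[
\|\nabla Z\bw\|_0^2+\sup_t\|Zr\|_{L^2}^2\lesssim I .
\]

For the normal derivative we use $\bn\cdot L\bw=\nu\p_yd+\mu Z_0\curl\bw$. Eliminating $\p_yd$ by the first equation, we obtain
\begin{equation}\label{B2}
\nu D_\bc\p_yr+p\,\p_yr=\bn\cdot(G_2-\rho\p_t\bw)+\mu Z_0\curl\bw+\nu\p_yf-\nu[\p_y,\bc\cdot\nabla]r .\tag{B.2}
\end{equation}
The square of the $L^2$ norm of the right side is $O(I)$. Multiplying by $\p_yr$ gives $\|\p_yr\|_0^2+\sup_t\|\p_yr\|_{L^2}^2\lesssim I$. The normal component of the second equation then bounds $\|\p_yd\|_0^2$ by $CI$. So $\|\nabla d\|_0^2\lesssim I$.

The Stokes estimate
\[
\|\nabla^2\bw\|_{L^2}+\|\nabla P\|_{L^2}\lesssim\|-\mu\Delta\bw+\nabla P\|_{L^2}+\|\nabla\dv\bw\|_{L^2}
\]
holds on $\Omega$ for $\bw$ vanishing on the boundary, and it is invariant under dilation. With $P=pr$ it gives $X^2\lesssim I$. For small $\iota$ this means $X\lesssim\Theta$, and \eqref{B1} follows.

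\emph{Step 2: tangential derivatives.} Return to the given $V$, and let
\[
\Theta_1=\|V\|_1+\|\nabla W\|_1+\|f\|_2+\|G\|_1+\iota N .
\]
For $Z\in\{\p_t,Z_0,Z_1,Z_2\}$, apply \eqref{B1} to $(Zr,Z\bw)$. Commutators in which a derivative falls on $U^a$ or on a coefficient of $Z$ are $O(\delta N)$ in the required norms. The only other one is $Z\bw\cdot\nabla r$, in the first equation, and
\[
\|Z\bw\cdot\nabla r\|_{L^2_tH^1}\lesssim\|Z\bw\|_{L^2_tH^2}\|r\|_{L^\infty_tH^2}\lesssim N^2 .
\]
Hence
\[
\sup_t\|Zr\|_{H^1}+\|Zr\|_1+\|\p_tZ\bw\|_0+\|\nabla^2Z\bw\|_0\lesssim\Theta_1 .
\]

\emph{Step 3: normal derivatives.} Apply $\p_y$ to \eqref{B2}. The commutators are bounded as in Step 2, and Step 2 controls $\p_yZ_0\curl\bw$. So $\|\nu D_\bc\p_y^2r+p\,\p_y^2r\|_0\lesssim\Theta_1$. Multiplying by $\p_y^2r$ and using Steps 1 and 2, we get
\[
\|r\|_2+\sup_t\|r\|_{H^2}\lesssim\Theta_1 .
\]
Elliptic regularity for $L\bw=\rho\p_t\bw+p\nabla r-G_2$ then gives $\|\nabla^3\bw\|_0\lesssim\Theta_1$.

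\emph{Step 4: temperature and magnetic field.} Multiply the last two equations of \eqref{princ} by $\p_t\tau$ and $\p_t\bb$. By \eqref{ebc}, $-\int\Delta\bb\cdot\p_t\bb=\frac12\frac d{dt}\int(\curl\bb)^2$. This bounds $\p_t(\tau,\bb)$, and hence $\Delta(\tau,\bb)$, in $L^2$ by $C\|G\|_0$. Do the same for the equations differentiated in $t$. Then apply the elliptic estimates for the Dirichlet problem to $\tau$ and $\phi$, noting that $\Delta\bb=\nabla^\perp\Delta\phi$ and that $\phi$ and $\Delta\phi$ vanish on the boundary. We obtain
\[
\|(\tau,\bb)\|_2+\|\nabla^2(\tau,\bb)\|_1\lesssim\Theta_1 .
\]

Altogether $N\lesssim\Theta_1$. The lemma follows from \eqref{emb} and the smallness of $\delta+N$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989).
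\bibitem{CLX} X. Cui, S. Li, F. Xie, Vanishing viscosity limit for compressible magnetohydrodynamics equations with transverse background magnetic field, arXiv:2209.10779.
\bibitem{DJ} Y. Ding, N. Jiang, Zero viscosity and thermal diffusivity limit of the linearized compressible Navier--Stokes--Fourier equations in the half plane, arXiv:1402.1390.
\bibitem{FY} J. Fan, W. Yu, Strong solution to the compressible magnetohydrodynamic equations with vacuum, Nonlinear Anal. Real World Appl. 10 (2009).
\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa, N. Masmoudi, Gevrey stability of Prandtl expansions for 2-dimensional Navier--Stokes flows, Duke Math. J. 167 (2018).
\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000).
\bibitem{Gu} O. Gu\`es, Probl\`eme mixte hyperbolique quasi-lin\'eaire caract\'eristique, Comm. Partial Differential Equations 15 (1990).
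\bibitem{HLY} Y. Huang, C.-J. Liu, T. Yang, Local-in-time well-posedness for compressible MHD boundary layer, J. Differential Equations 266 (2019); arXiv:1803.06681.
\bibitem{LX22} Shengxin Li, F. Xie, Long time well-posedness of compressible magnetohydrodynamics boundary layer equations in Sobolev space, arXiv:2208.00186.
\bibitem{LX23} Shengxin Li, F. Xie, Prandtl boundary layer expansion with strong boundary layers for inhomogeneous incompressible magnetohydrodynamics equations in Sobolev framework, arXiv:2306.14387.
\bibitem{LTT} Siran Li, T. Tang, Y. Tang, A Kato-type criterion for vanishing viscosity and magnetic diffusivity limits for compressible magnetohydrodynamics, arXiv:2611.14096.
\bibitem{LXY1} C.-J. Liu, F. Xie, T. Yang, MHD boundary layers theory in Sobolev spaces without monotonicity. I. Well-posedness theory, Comm. Pure Appl. Math. 72 (2019).
\bibitem{LXY2} C.-J. Liu, F. Xie, T. Yang, Justification of Prandtl ansatz for MHD boundary layer, SIAM J. Math. Anal. 51 (2019); arXiv:1704.00523.
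\bibitem{Mae} Y. Maekawa, On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane, Comm. Pure Appl. Math. 67 (2014).
\bibitem{MN} A. Matsumura, T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, Comm. Math. Phys. 89 (1983).
\bibitem{Pa} M. Paddick, The strong inviscid limit of the isentropic compressible Navier--Stokes equations with Navier boundary conditions, arXiv:1410.2811.
\bibitem{SC} M. Sammartino, R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I and II, Comm. Math. Phys. 192 (1998).
\bibitem{Se95} P. Secchi, Well-posedness for a mixed problem for the equations of ideal magneto-hydrodynamics, Arch. Math. 64 (1995).
\bibitem{Se96a} P. Secchi, The initial boundary value problem for linear symmetric hyperbolic systems with characteristic boundary of constant multiplicity, Differential Integral Equations 9 (1996).
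\bibitem{Se96b} P. Secchi, Well-posedness of characteristic symmetric hyperbolic systems, Arch. Rational Mech. Anal. 134 (1996).
\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985).
\bibitem{Tr} Y. Trakhinin, Existence of compressible current-vortex sheets: variable coefficients linear analysis, Arch. Ration. Mech. Anal. 177 (2005).
\bibitem{Va} A. Valli, An existence theorem for compressible viscous fluids, Ann. Mat. Pura Appl. 130 (1982).
\bibitem{WWZ} C. Wang, Y. Wang, Z. Zhang, Zero-viscosity limit of the compressible Navier--Stokes equations in the analytic setting, arXiv:2305.09393.
\bibitem{XY} Z. Xin, T. Yanagisawa, Zero-viscosity limit of the linearized Navier--Stokes equations for a compressible viscous fluid in the half-plane, Comm. Pure Appl. Math. 52 (1999).
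\bibitem{YM} T. Yanagisawa, A. Matsumura, The fixed boundary value problems for the equations of ideal magneto-hydrodynamics with a perfectly conducting wall condition, Comm. Math. Phys. 136 (1991).
\bibitem{YZ} T. Yang, Z. Zhang, Linear instability analysis on compressible Navier--Stokes equations with strong boundary layer, arXiv:2203.17195.
\bibitem{ZW} M. Zhang, Z. Wu, Linear ill-posedness of three-dimensional MHD boundary layer equations, arXiv:2609.14532.
\end{thebibliography}

\end{document}
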